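\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Eig}{\mathfrak{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\Lon}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
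\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Culler--Shalen theory at the exceptional primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garden and Tillmann showed that, outside a finite set of primes $p$, the boundary slopes strongly detected in characteristic $p$ are those strongly detected over $\C$. We prove that a manifold without closed essential surfaces has no odd exceptional prime, and none at all if it is a link exterior in the 3--sphere. For general knot manifolds, we show that every finite set of primes is an exceptional set, and that the characteristics detecting a given slope can form any finite set of primes or the complement of one. We also give hyperbolic knots whose meridian is strongly detected in every characteristic except 2.
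\end{abstract}

\section{Introduction}

Culler and Shalen~\cite{CS} obtain essential surfaces in a 3--manifold from degenerating families of $\SL_2(\C)$--characters. When the boundary is a torus and some peripheral trace tends to infinity, the resulting boundary slope is called \emph{strongly detected}. These slopes are the slopes of the sides of the Newton polygon of the $A$--polynomial~\cite{CCGLS}. They need not include all boundary slopes~\cite{CT,SZ}.

Garden and Tillmann~\cite{GT} extend the theory to algebraically closed fields of any characteristic $p\ge 0$. Write $\B_p(M)$ for the set of slopes on a knot manifold $M$ that are strongly detected in characteristic $p$. Their comparison theorem~\cite[\S4]{GT} states that $\B_p(M)=\B_0(M)$ for all but finitely many primes, and it has a version for several boundary tori. We call a prime \textbf{exceptional} for $M$ if $\B_p(M)\neq\B_0(M)$. The proof in~\cite{GT} discards primes that occur in a Gr\"obner basis computation, and leaves open whether any prime is ever exceptional.

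Other features are known to depend on the characteristic. Paoluzzi and Porti~\cite{PP1,PP2} find changes in the dimension and number of components of character varieties, often caused by the fact that a matrix of order $p$ is unipotent in characteristic $p$. The $A$--polynomial of \texttt{m137} loses a factor in characteristic 2 but keeps its slopes~\cite{GT}. Some closed manifolds contain surfaces detected only in characteristic 2~\cite{GMT,GT}.

We remove the exceptional set for a large class of manifolds, and determine what it can be in general. The paper is organised as follows.

Section~\ref{sec:val} \textbf{(Eigenvalue varieties and valuations)} sets up the eigenvalue variety over $\Z$ and proves a form of Hatcher's finiteness theorem~\cite{Hatcher} that holds uniformly over all valued fields.

Section~\ref{sec:small} \textbf{(Manifolds without closed essential surfaces)} proves the following.

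\begin{theorem}\label{thm:small}
Let $M$ be a compact, connected, orientable, irreducible 3--manifold whose boundary is a non-empty union of tori, and which contains no closed essential surface. Let $p$ be any prime. If $p=2$, assume that $H_1(\partial M;\Z_2)\to H_1(M;\Z_2)$ is onto. Then:
\begin{enumerate}
\item The eigenvalue variety of $M$ in characteristic $p$ is the zero set of the reductions modulo $p$ of the integral Laurent polynomials vanishing on the complex eigenvalue variety.
\item The two varieties have the same logarithmic limit set. Hence the same boundary curves are strongly detected in characteristic $p$ and over $\C$.
\end{enumerate}
In particular, if $\partial M$ is one torus, then $A_p$ is the square-free part of $A_0 \bmod p$, and $\B_p(M)=\B_0(M)$.
\end{theorem}

The homological condition holds for every link exterior in $S^3$. For instance, 2--bridge knots~\cite{HT} and Montesinos knots with three tangles~\cite{Oertel} have no exceptional primes.

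Section~\ref{sec:graph} \textbf{(Graph manifolds with prescribed exceptional primes)} shows that for general $M$, finiteness is the only restriction. The \textbf{detection set} of a slope $\alpha$ is the set of all characteristics $p\geq 0$ with $\alpha\in\B_p(M)$.

\begin{theorem}\label{thm:sets}\
\begin{enumerate}
\item Every finite set of primes is the set of exceptional primes of some knot manifold.
\item A set of characteristics is the detection set of a slope on a knot manifold if and only if it is a finite set of primes or the complement of such a set. Any finite collection of these sets is realised by slopes on a single knot manifold.
\end{enumerate}
The examples can be taken to be graph manifolds.
\end{theorem}

Thus each prime can lose a slope, and each prime can detect a slope that no other characteristic detects.

Section~\ref{sec:pretzel} \textbf{(Extended example: pretzel knots)} shows that hyperbolicity cannot replace the absence of closed essential surfaces in Theorem~\ref{thm:small}, even for knots in $S^3$.

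\begin{theorem}\label{thm:pretzel}
Let $n\ge5$ be odd. The meridian of the hyperbolic pretzel knot $P(3,\ldots,3)$ with $n$ columns is strongly detected in characteristic $p\ge0$ if and only if $p\ne2$.
\end{theorem}

We do not know whether an odd prime can be exceptional for a hyperbolic manifold, or whether the homological condition in Theorem~\ref{thm:small} is needed for part (2).

As in~\cite{GT}, $\F_p$ denotes an algebraically closed field of characteristic $p\ge 0$, $\Z_p$ denotes $\Z/p\Z$, and $E$ is the identity matrix.

\section{Eigenvalue varieties and valuations}\label{sec:val}

\subsection{Definitions}

Let $M$ be compact, connected, oriented and irreducible, with boundary tori $T_1,\ldots,T_h$, where $h\ge1$. It is a \textbf{knot manifold} if $h=1$ and the boundary is incompressible. Fix positively oriented bases $(\Mer_i,\Lon_i)$ of the groups $\pi_1(T_i)$.

A \textbf{framed representation} over a field $K$ is a representation $\rho\colon\pi_1(M)\to\SL_2(K)$ together with a line $\ell_i\subset K^2$ invariant under $\rho(\pi_1(T_i))$ for each $i$. Framed representations are the points of a scheme $\Rep$ of finite type over $\Z$. The eigenvalues $m_i,l_i$ of $\Mer_i,\Lon_i$ on $\ell_i$ give a morphism
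\[
e\colon\Rep\to\TT=\Spec\Z[m_1^{\pm1},l_1^{\pm1},\ldots,m_h^{\pm1},l_h^{\pm1}].
\]
The \textbf{eigenvalue variety} $\Eig_p$ is the Zariski closure of $e(\Rep(\F_p))$. If $h=1$, its 1--dimensional part is the zero set of a square-free polynomial $A_p$. We normalise $A_0$ to have coprime integer coefficients.

Valuations $v$ take real values, and we extend them to algebraic closures when convenient. A matrix in $\SL_2(K)$ is \textbf{bounded} if its eigenvalues have valuation zero. The \textbf{boundary class} of a framed representation over a valued field is
\[
\phi=(v(m_1),v(l_1),\ldots,v(m_h),v(l_h))\in\RR^{2h}=H^1(\partial M;\RR).
\]

\subsection{Classical results on tropicalisation}

Let $V$ be a closed subvariety of an algebraic torus over a valued field. Its \textbf{tropicalisation} is the set of valuation vectors of its points over valued extension fields. We write $\trop(V)$ when the base field is trivially valued. Up to sign, this is the cone over the logarithmic limit set of $V$~\cite{Bergman}. The strongly detected boundary curves of $M$ are those given by the rational rays of $\trop(\Eig_p)$; see~\cite{GT,Tillmann}.

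We use two standard facts; see~\cite{BG} and~\cite[\S\S3.3, 3.5]{MS}.
\begin{itemize}
\item[(T1)] If $V$ has pure dimension $d$, its tropicalisation is the support of a finite balanced polyhedral complex of pure dimension $d$. In particular, no $(d-1)$--cell lies in exactly one $d$--cell.
\item[(T2)] Let $V\subset\TT$ be closed and flat over $\Z$, and let $\Sigma$ be the tropicalisation of $V_\Q$ for the $p$--adic valuation. Then $\trop(V_\Q)$ is the union of the recession cones of the cells of $\Sigma$, and $\trop(V\bmod p)$ is the local cone of $\Sigma$ at the origin.
\end{itemize}

Let $\K$ be the algebraic closure of $\F_p((t))$, with $v(t)=1$.

\begin{lemma}[Detection by valuations]\label{lem:detect}
Let $h=1$. A slope $\alpha$ lies in $\B_p(M)$ if and only if there is a framed representation with $\phi\ne0$ and $\phi(\alpha)=0$, over a field of characteristic $p$ whose valuation is trivial on the prime field. Given a slope $f\neq\alpha$, it can be chosen over $\K$ so that $f$ has eigenvalue $t$.
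\end{lemma}

\begin{proof}
The boundary slopes theorem~\cite{CCGLS,GT} says that $\alpha\in\B_p(M)$ exactly when a side of the Newton polygon of $A_p$ has a normal vector annihilating $\alpha$. A representation as in the statement has eigenvalues that are not both algebraic over the prime field. They therefore lie on the curve $A_p=0$, and $\phi$ is such a normal.

Conversely, use a basis whose first element is $f$. The polygon is centrally symmetric, so the Newton polygon of $A_p(t,y)\in\K[y]$ gives a root $y$ with $(1,v(y))$ annihilating $\alpha$. The image of $e$ is constructible, so it misses only finitely many points of the curve, all defined over $\F_p$. Hence it contains $(t,y)$.
\end{proof}

In particular, $\alpha\in\B_p(M)$ if its trace is constant on a family of representations on which another peripheral trace takes infinitely many values. Diagonal representations show that the rational longitude always lies in $\B_p(M)$.

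\subsection{Boundary classes are isotropic}

The next lemma is a valuative form of Hatcher's theorem~\cite{Hatcher}. The proof is a version of the Neumann--Zagier relation~\cite{NZ}, written in Ptolemy coordinates~\cite{GTZ}.

\begin{lemma}\label{lem:iso}
There are finitely many rational subspaces of $H^1(\partial M;\RR)$, each isotropic for the cup product, whose union contains the boundary class of every framed representation over every valued field.
\end{lemma}

\begin{proof}
Fix a simplicial triangulation of $M$. Regard a framed representation over an algebraically closed field as a flat plane bundle with a determinant form $[\,\cdot,\cdot\,]$ and a flat line subbundle $\ell$ over $\partial M$. Choose a generic vector $u_x$ over each vertex $x$. For each edge put $c_{xy}=c_{yx}=v[u_x,u_y]$. On a boundary triangle, choose a non-zero flat section $u$ of $\ell$ and put $f_x=v[u,u_x]$. The differences $f_y-f_x$ do not depend on $u$, and they form a cocycle representing $\phi$ up to an overall sign.

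The Pl\"ucker relation for $u,u_x,u_y,u_z$ forces two of the numbers
\begin{equation}\label{eq:three}
c_{yz}+f_x,\qquad c_{zx}+f_y,\qquad c_{xy}+f_z
\end{equation}
to agree. The same holds for a tetrahedron $wxyz$, with $f_x=c_{wx}$, $f_y=c_{wy}$ and $f_z=c_{wz}$. Specify an equal pair for every boundary triangle and every tetrahedron. This defines one of finitely many rational subspaces $W$ of the space of pairs (edge function, boundary cocycle). We show that the image of $W$ in $H^1(\partial M;\RR)$ is isotropic.

View all these quantities as linear forms on $W$. Put $\langle P,Q,R\rangle=P\wedge Q+Q\wedge R+R\wedge P$, and define a 2--cochain by $\Omega(xyz)=\langle c_{yz},c_{zx},c_{xy}\rangle$. The bracket of the three forms \eqref{eq:three} vanishes. Expanding it gives
\begin{equation}\label{eq:omega}
0=\Omega(xyz)+\sum_{\text{cyclic}}\big(c_{yz}\wedge(f_y-f_z)+f_y\wedge f_z\big).
\end{equation}
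For a tetrahedron the displayed summand is $-\Omega(wyz)$. So $\Omega$ is a cocycle, and it sums to zero over $\partial M$.

Now sum \eqref{eq:omega} over the oriented boundary triangles. The terms $c_{yz}\wedge(f_y-f_z)$ cancel in pairs. What remains is $\sum (f_y-f_x)\wedge(f_z-f_y)=0$, and the left side is twice the cup product form.
\end{proof}

\begin{corollary}\label{cor:twist}
There is a constant $C(M)$ such that every boundary class $(x_1,y_1,\ldots,x_h,y_h)$ satisfies $|\sum x_iy_i|\le C(M)\sum x_i^2$.
\end{corollary}

\begin{proof}
If $(x,y)$ and $(x,y')$ lie in one isotropic subspace, then $x\cdot y=x\cdot y'$. So on each of the finitely many subspaces, $x\cdot y$ is a quadratic form in $x$ alone.
\end{proof}

\section{Manifolds without closed essential surfaces}\label{sec:small}

We combine a lower bound on dimension with a finiteness statement to lift representations to characteristic zero. This strategy is familiar from Galois deformation theory~\cite{KW}. The dimension of an integral scheme of finite type over $\Z$ is the transcendence degree of its function field, plus one if that field has characteristic zero.

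\subsection{Bounds on dimension}

The following is Thurston's bound~\cite[Theorem 5.6]{Thurston}, taken over $\Z$ and allowing central peripheral subgroups. For versions over fields, see~\cite[Proposition 3.2.1]{CS} and~\cite{GT}.

\begin{proposition}\label{prop:dim}
Let $Z$ be an irreducible component of $\Rep$ with function field $K$, and suppose its generic representation $\rho$ is absolutely irreducible. If $K$ has characteristic 2, assume that $H_1(\partial M;\Z_2)\to H_1(M;\Z_2)$ is onto. Then $\dim Z\ge h+4$.
\end{proposition}

\begin{proof}
Split $M$ along a surface of genus $g$ into a handlebody and a compression body containing $\partial M$. After removing a disc, the fundamental group of the surface has two free bases satisfying
\begin{equation}\label{eq:surface}
\prod_{i=1}^g[a_i,b_i]=\prod_{j=1}^g[r_j,s_j],
\end{equation}
with the following properties. The pair $a_i,b_i$ generates $\pi_1(T_i)$ for $i\le h$. The compression body kills $[a_i,b_i]$ for $i\le h$ and $b_i$ for $i>h$. The handlebody kills the $r_j$, so the $s_j$ generate $\pi_1(M)$.

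Let $U$ parametrise lines $\ell_i$ and matrices $a_i,b_i\in\SL_2$ preserving $\ell_i$ for $i\le h$, together with $a_i\in\SL_2$ and $b_i=E$ for $i>h$. It is smooth over $\Z$, and its dimension is
\[
1+5h+3(g-h)=3g+2h+1.
\]
The scheme $\Rep\subset U$ is defined by $r_j=E$ and $[a_i,b_i]=E$.

Let $\mathfrak m$ be the maximal ideal of the local ring of $U$ at the generic point of $Z$, and let $I$ be the ideal of $\Rep$ in this ring. Write $r_j=E+R_j$. For $i\le h$ write $[a_i,b_i]=E+c_iN_i$, where $N_i$ generates the module of nilpotent matrices with kernel and image $\ell_i$. Then $I$ is generated by the $c_i$ and the entries of the $R_j$, and $\tr R_j=-\det R_j\in I^2$. Reducing \eqref{eq:surface} modulo $\mathfrak mI$ shows that the dual of $I/\mathfrak mI$ embeds in the kernel of
\[
\Psi\colon\mathfrak{sl}_2(K)^g\oplus K^h\to\mathfrak{sl}_2(K),\qquad
\Psi(X,c)=\sum_j\big(X_j-\rho(s_j)X_j\rho(s_j)^{-1}\big)-\sum_ic_iN_i.
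\]
If $\Psi$ is onto, Nakayama's lemma shows that $I$ is generated by $3g+h-3$ elements. Krull's theorem then gives $\dim Z\ge h+4$.

Suppose $\Psi$ is not onto. Then some non-scalar matrix $Q$ is orthogonal to its image under the trace form. Thus $\rho(s)^{-1}Q\rho(s)-Q$ is scalar for each $s=s_j$, and hence for all $s\in\pi_1(M)$. So $\rho$ permutes the eigenlines of $Q$ over $\overline K$. By irreducibility there are two of them, and some element swaps them.

For such an element, $\rho(s)^{-1}Q\rho(s)-Q$ has the form $\diag(x,-x)$ with $x\ne0$. Hence $K$ has characteristic 2. Moreover, $\tr(QN_i)=0$ says that $\ell_i$ is an eigenline of $Q$. The permutation action is therefore a surjection $\pi_1(M)\to\Z_2$ that vanishes on every $\pi_1(T_i)$, contrary to hypothesis.
\end{proof}

\subsection{The image of the eigenvalue map}

For the rest of this section, $M$ contains no closed essential surface. Let $\OO$ be a discrete valuation ring with fraction field $K$. We use the following fact.
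\begin{itemize}
\item[($*$)] If $\rho\colon\pi_1(M)\to\SL_2(K)$ has all peripheral traces in $\OO$, then it is conjugate under $\GL_2(K)$ into $\SL_2(\OO)$.
\end{itemize}
Indeed, each peripheral subgroup fixes a vertex of the tree of $\SL_2(K)$. If $\pi_1(M)$ fixed no vertex, \cite[Proposition 2.3.1]{CS} would give an essential surface disjoint from $\partial M$. Chesebro~\cite{Chesebro} uses this principle to study integrality of trace rings of knot manifolds.

\begin{lemma}\label{lem:closed}
Let $Z$ be an irreducible component of $\Rep$, and let $V$ be the closure of $e(Z)$, both with their reduced structures. Then $V\subset e(\Rep)$. All traces of the generic representation of $Z$ are algebraic over the function field $K_V$ of $V$.
\end{lemma}

\begin{proof}
Let $K\supset K_V$ be the function field of $Z$. The generic point of $V$ lies in $e(Z)$. For any other point $x\in V$, some discrete valuation ring $\OO$ with fraction field $K$ dominates the local ring of $V$ at $x$~\cite[Tag 00PH]{Stacks}. Use ($*$) to conjugate the generic representation into $\SL_2(\OO)$. Its lines extend over $\OO$, and reduction gives a point of $\Rep$ above $x$.

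If a trace $\tau$ were transcendental over $K_V$, we could instead choose $\OO$ to dominate $K_V[\tau^{-1}]_{(\tau^{-1})}$. This would contradict ($*$).
\end{proof}

\subsection{Comparison across characteristics}

The next lemma plays the role of the theorem of Cooper and Long that the $A$--polynomial has ones in the corners~\cite{CL}.

\begin{lemma}\label{lem:cone}
Let $\Sigma$ be a tropicalisation of pure dimension $d$ contained in a finite union of linear subspaces of dimension at most $d$. Then $\Sigma$ is a cone with vertex at the origin.
\end{lemma}

\begin{proof}
We may assume that $d>0$ and that the subspaces are distinct. Let $W$ be one of dimension $d$, and let $O$ be a component of the complement in $W$ of the others. Every $d$--cell meeting $O$ lies in $W$.

If $\Sigma$ met $O$ without containing it, a generic path in $O$ would leave $\Sigma$ through a $(d-1)$--cell lying in only one $d$--cell. This contradicts (T1). So $\Sigma$ is the closure of a union of sets $O$, each of which is invariant under positive scaling.
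\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $H$ be the image of $H_1(\partial M)$ in $H_1(M)$. The eigenvalues of reducible representations form the union $V^{\mathrm{red}}$ of the images of $\Spec\Z[H]\subset\TT$ under the group generated by the inversions $(m_i,l_i)\mapsto(m_i^{-1},l_i^{-1})$. The scheme $\Spec\Z[H]$ is flat over $\Z$, and each of its fibres has tropicalisation $\Hom(H,\RR)$.

By Lemma~\ref{lem:closed}, $e(\Rep)$ is closed. It is the union of $V^{\mathrm{red}}$ and the sets $V=\overline{e(Z)}$, where $Z$ runs over the components whose generic representation $\rho$ is absolutely irreducible. Only components with function field of characteristic $0$ or $p$ contribute to $\Eig_0$ or $\Eig_p$. Fix such a component.

Suppose $\rho$ is central on exactly $c$ boundary tori, and put $d=h-c$. Since $\rho$ is irreducible and its traces lie in $\overline{K_V}$, it is conjugate to a representation over $\overline{K_V}$. The conjugating matrix accounts for at most three transcendental parameters. The line $\ell_i$ accounts for at most one if $\rho$ is central on $T_i$, and for none otherwise. Hence $\dim Z\le\dim V+3+c$, and Proposition~\ref{prop:dim} gives
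\[
\dim V\ge d+1.
\]

Every point of $V$ over a valued field comes from a framed representation, and its coordinates on the $c$ central tori are $\pm1$. By Lemma~\ref{lem:iso}, its valuation vector lies in a fixed finite union of isotropic subspaces of $\RR^{2d}$. These have dimension at most $d$. By (T1), every fibre of $V\to\Spec\Z$ has dimension at most $d$. So $V$ is not contained in a fibre. It is therefore flat over $\Z$, and $\dim V_\Q=d$.

We have shown that the fibre of $e(\Rep)$ over $p$ is the fibre of the closure of its characteristic zero part. This is (1).

By Lemma~\ref{lem:cone}, the $p$--adic tropicalisation $\Sigma$ of $V_\Q$ is a cone. Then (T2) gives
\[
\trop(V_\Q)=\Sigma=\trop(V\bmod p).
\]
Taking the union over all $V$ and $V^{\mathrm{red}}$ proves (2).

Finally, let $h=1$. By Gauss's lemma, the closure in $\TT$ of the curve $A_0=0$ is defined by $A_0$. The closure of an isolated point of $\Eig_0$ has finite fibres. So $A_p$ is the square-free part of $A_0\bmod p$.
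\end{proof}

\begin{remark}
The homological condition was used only for components $Z$ whose function field has characteristic 2. Without it, the proof still gives $\trop(\Eig_0)\subset\trop(\Eig_2)$. It also shows that any further component of $\Eig_2$ comes from representations preserving a pair of lines.
\end{remark}

\section{Graph manifolds with prescribed exceptional primes}\label{sec:graph}

Fields in this section are algebraically closed, and we often omit $\rho$ from the notation. We use three elementary facts.
\begin{itemize}
\item[(S1)] The centraliser of a non-central element of $\SL_2$ is abelian. It is conjugate to the diagonal group or to $\pm$ the upper unipotent group. So a representation of a Seifert fibred piece with orientable base has abelian image unless the fibre maps to $\pm E$.
\item[(S2)] A matrix $Z\in\SL_2$ with $\tr Z=-1$ satisfies $Z^3=E$. For non-central $A$, one can choose such a $Z$ with $\tr(ZA)$ arbitrary: make $A$ upper triangular with non-zero corner, take $Z$ lower triangular, and vary its corner.
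\item[(S3)] Suppose a manifold is cut along tori. Representations of the pieces whose restrictions to each cutting torus are conjugate assemble to a representation of the manifold.
\end{itemize}

Suppose a boundary torus has basis $(\eta,u)$. To \textbf{cable along $\eta$} is to attach to it the Seifert fibred space over the annulus with group $\langle z,u\mid [z^3,u]\rangle$, setting $z^3=\eta$. The new boundary torus has basis $(\eta,zu)$.

All pieces below are Seifert fibred with incompressible boundary. The manifolds built from them are therefore irreducible with incompressible boundary.

\subsection{Adding slopes}

\begin{lemma}\label{lem:sum}
Let $M_1,\ldots,M_k$ be knot manifolds and put $S_i=\bigcup_p\B_p(M_i)$. One can glue them to a Seifert fibred space to obtain a knot manifold $M$ with the following property. There are a slope $f$ and an injection $\sigma$ from $\prod S_i$ to the remaining slopes such that, for every $p\ge0$,
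\[
\B_p(M)=\{f\}\cup\sigma\big(\B_p(M_1)\times\cdots\times\B_p(M_k)\big).
\]
\end{lemma}

\begin{proof}
Each $S_i$ is finite by Lemma~\ref{lem:iso}. Take a basis $(f_i,s_i)$ of $\pi_1(\partial M_i)$ with $f_i\notin S_i$. Give a slope $\beta\ne f_i$ the coordinate $\sigma_i(\beta)=\phi(s_i)/\phi(f_i)\in\Q$, where $\phi\neq0$ annihilates $\beta$. In terms of the intersection number $\Delta$,
\[
|\sigma_i(\beta)-\sigma_i(\beta')|=\frac{\Delta(\beta,\beta')}{\Delta(\beta,f_i)\Delta(\beta',f_i)}.
\]
So $\sigma_i(S_i)$ can be given arbitrarily small diameter. Choosing $f_1,f_2,\ldots$ in turn, we make $\sigma=\sum\sigma_i$ injective on $\prod S_i$.

Let $Q$ be the Seifert fibred space over a planar surface with $k+1$ boundary circles whose group is
\[
\langle f,s_1,\ldots,s_k,z,z'\mid f\text{ central},\ z^3=f,\ z'^3=f^{-1}\rangle.
\]
Attach $M_i$ by identifying $(f_i,s_i)$ with $(f,s_i)$. The remaining torus has basis $f$ and $s=s_1\cdots s_kzz'$. Identify its slopes other than $f$ with $\Q$ as above. Representations that are trivial on each $M_i$ detect $f$, by (S2).

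If a framed representation detects another slope, then $f$ is unbounded. So the image of $\pi_1(Q)$ is diagonal and $\phi(s)=\sum\phi(s_i)$. Restricting to the $M_i$ shows that the slope lies in $\sigma(\prod\B_p(M_i))$.

Conversely, given $\beta_i\in\B_p(M_i)$, Lemma~\ref{lem:detect} provides representations over $\K$ detecting them, with $f_i=\diag(t,t^{-1})$. Extend them over $Q$ by taking $z$ to be a diagonal cube root of $f$ and $z'=z^{-1}$. The result detects $\sum\sigma_i(\beta_i)$.
\end{proof}

\subsection{A slope lost in one characteristic}

\begin{proposition}\label{prop:loss}
For each prime $q$ there is a graph knot manifold $M_q$ with distinct slopes $\alpha,\beta,\lambda$ such that $\B_q(M_q)=\{\beta,\lambda\}$, and $\B_p(M_q)=\{\alpha,\beta,\lambda\}$ for all $p\ne q$.
\end{proposition}

\begin{proof}
Take the Seifert fibred space over the disc with group $\langle y,w\mid y^q=w^q\rangle$ and peripheral basis $yw^{-1}$ and $u=y^q$. Put $\alpha=yw^{-1}u^q$. Obtain $M_q$ by cabling along $\alpha$, using the basis $(\alpha,u)$. Put $\beta=(zu)^3\alpha^{-1}$, and let $\lambda$ be the rational longitude. In rational homology, $\alpha=qu\ne0$ and $\beta=3u\neq0$. Hence the three slopes are distinct.

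Consider a framed representation with $\phi\ne0$. Suppose first that $\alpha$ is not central, so that $z$ and $u$ commute. If $u$ is central, then $\beta=u^3$ is the detected slope. Otherwise the image is abelian by (S1), and the detected slope is $\lambda$.

Suppose next that $\alpha$ is central, and so is the detected slope. Then $z$ is bounded and $zu$ is not, so $u$ is not central. In $\PSL_2$ we have $w=u^qy$, and hence $y^{q^3}=1$. In characteristic $q$, this implies $u=y^q=1$ in $\PSL_2$, a contradiction.

It remains to realise the slopes. If $p\neq q$, take $y$ diagonal of order $q^3$ and $w=u^qy$. Then $\alpha=E$, and $u$ has order $q^2>2$. By (S2), $\alpha\in\B_p(M_q)$.

For any $p$, give $y$ and $w$ trace equal to the image of $2\cos(\pi/q)$ under a ring homomorphism $\Z[2\cos(\pi/q)]\to\F_p$. Then $y^q=w^q=-E$, and $\tr(yw^{-1})$ can be arbitrary. When $\alpha$ has distinct eigenvalues, let $z$ be a cube root of it. This family detects $\beta$. The rational longitude $\lambda$ is always detected.
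\end{proof}

\subsection{A slope detected in finitely many characteristics}

Fix a finite set $P$ of primes. The construction rests on the fact that $\Z_p\oplus\Z_p$ embeds in $\SL_2$ only in characteristic $p$. We first build a closed manifold $Y$ containing curves that can all have non-central image only in the characteristics in $P$. We then convert this condition into the detection of a slope.

Put $q=1+\prod_{p\in P}p$. Let $D$ be the exterior, in a solid torus, of the $(1,q)$--cable of the core with winding number $q$. Let $\mu_-,\lambda_-$ be the standard meridian and longitude of the solid torus, and $\mu_+,\lambda_+$ those of the cable. The Seifert fibre of $D$ is $\mu_-+q\lambda_-$. The group $H_1(D)$ is free on $a=\mu_+$ and $b=\lambda_-$, with $\mu_-=qa$ and $\lambda_+=qb$.

Let $T$ be a torus, and let $\mu,\lambda$ be a basis of $\Lambda=H_1(T)$. Form the closed orientable manifold $Y=D\cup(T\times[0,1])$ by identifying $(\mu,\lambda)$ with $(\mu_-,\lambda_-)$ at level $0$, and with $(\mu_+,\lambda_++(q-1)\mu_+)$ at level $1$. The two induced maps $\Lambda\to H_1(D)$ are
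\[
\iota_-(\mu)=qa,\quad\iota_-(\lambda)=b,\qquad
\iota_+(\mu)=a,\quad\iota_+(\lambda)=(q-1)a+qb.
\]
The cokernel of $\iota_+\pm\iota_-$ has order $(q\pm1)^2$, which divides $\nu=(q^2-1)^2$. Choose primitive classes $u_1,\ldots,u_r\in\Lambda$, beginning with
\[
u_1=\mu+q\lambda,\qquad u_2=\mu,\qquad u_3=\mu+(q+1)\lambda,
\]
such that every primitive class is congruent to some $u_j$ modulo $\nu\Lambda$.

\begin{lemma}\label{lem:Y}
Let $K$ be algebraically closed of characteristic $p\ge 0$.
\begin{enumerate}
\item If $p\in P$, there is a representation $\pi_1(Y)\to\SL_2(K)$ under which no $u_j$ is central.
\item Suppose a representation $\pi_1(Y)\to\PSL_2(K)$ kills no $u_j$, and its restriction to $\pi_1(D)$ lifts to an abelian representation into $\SL_2(K)$. Then $p\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an additive homomorphism $\chi\colon H_1(D)\to K$ with $\chi(a)$ and $\chi(b)$ linearly independent over $\Z_p$. Since $q=1$ in $K$, we have $\chi\iota_+=\chi\iota_-$. So $\chi$ extends to a unipotent representation of $\pi_1(Y)$. Its kernel meets $\Lambda$ in $p\Lambda$, which contains no primitive class.

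(2) By (S1), the restriction to $D$ is a homomorphism $\chi\colon H_1(D)\to G$, where $G\subset\PSL_2(K)$ is a maximal torus or a maximal unipotent subgroup. The stable letter of the HNN extension $\pi_1(Y)$ conjugates $\chi\iota_-$ to $\chi\iota_+$, and these maps are non-trivial. It therefore preserves the fixed point set of $G$ in the projective line, and normalises $G$.

If $G\cong K^\times$, then $\chi\iota_+=(\chi\iota_-)^{\pm1}$. So the image of $\chi$ has order dividing $\nu$, and it is cyclic. Hence $\chi\iota_-$ kills $\nu\Lambda$ and some primitive class. It then kills some $u_j$, a contradiction.

So $G\cong(K,+)$, and $\chi\iota_+=c\,\chi\iota_-$ for some $c\in K^\times$. Since $\chi\iota_-(u_2)=q\chi(a)\ne0$, evaluation on $\mu$ gives $cq=1$. Evaluating on $\lambda$ and multiplying by $q$ gives
\[
0=(q-1)q\,\chi(a)+(q^2-1)\chi(b)=(q-1)\,\chi\iota_-(u_3).
\]
Hence $q-1=0$ in $K$, that is, $p\in P$.
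\end{proof}

Represent $u_j$ by a simple closed curve in $T\times\{j/(r+1)\}$, and let $N\subset Y$ be the exterior of these $r$ curves. Level tori cut $N$ into $D$ and pieces $N_1,\ldots,N_r$. Each $N_j$ is the product of a pair of pants and a circle, with fibre $u_j$.

Let $\eta_j$ be the meridian of the $j$th curve. Cable along every $\eta_j$ to obtain a manifold $M'$ with peripheral bases $(\eta_j,\kappa_j)$, where $z_j^3=\eta_j$ and $\kappa_j=z_ju_j$. We orient the meridians so that all these bases are positive.

Fix an integer $n>C(M')$, where $C(M')$ is the constant of Corollary~\ref{cor:twist}. Let $Q$ be the product of a circle $f$ and a planar surface with boundary curves $s_1,\ldots,s_r$ and $\alpha=s_1\cdots s_r$. Glue $Q$ to $M'$ by
\[
s_j=\eta_j,\qquad f=\kappa_j\eta_j^{\,n}\qquad(1\le j\le r).
\]
The result $M^P$ is an orientable graph knot manifold with peripheral basis $(\alpha,f)$.

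\begin{proposition}\label{prop:gain}
The detection set of $\alpha$ in $M^P$ is $P$.
\end{proposition}

\begin{proof}
Let $p\in P$. Restrict the representation of Lemma~\ref{lem:Y}(1) to $N$, so that $\eta_j=E$. For any $x\in\F_p^\times\setminus\{\pm1\}$, (S2) extends it to $M'$ with $\tr\kappa_j=x+x^{-1}$ for all $j$. On $Q$ put $s_j=E$ and $f=\diag(x,x^{-1})$. By (S3) these give representations of $\pi_1(M^P)$, and the family detects $\alpha$.

Conversely, let $\alpha\in\B_p(M^P)$, and take a framed representation as in Lemma~\ref{lem:detect}. Then $f$ is unbounded, so the image of $\pi_1(Q)$ is diagonal. The chosen eigenline of $f$ frames the restriction to $M'$. Put $x_j=\phi(\eta_j)$ and $y_j=\phi(\kappa_j)=\phi(f)-nx_j$. Since $\sum x_j=\phi(\alpha)=0$, we have
\[
\sum x_jy_j=-n\sum x_j^2.
\]
Corollary~\ref{cor:twist} forces $x_j=0$ for all $j$. So $\eta_j$ and $z_j$ are bounded, while $\kappa_j=z_ju_j$ is unbounded. In particular, no $u_j$ is central. By (S1), each $N_j$ has abelian image. So does $D$, whose fibre is $u_1$.

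On each of these pieces, the valuation of the eigenvalue on a common eigenline is a real cohomology class, well defined up to sign. On $N_j$ it kills $\eta_j$, so it induces the same homomorphism $\Lambda\to\RR$ on both adjacent level tori. The class $\psi$ on $D$ therefore satisfies $\psi\iota_+=\pm\psi\iota_-$. Both maps $\iota_+\pm\iota_-$ have finite cokernel, so $\psi=0$. It follows that every $u_j$ is bounded.

The bounded matrices $z_j$ and $u_j$ have unbounded product, so they do not commute. Both commute with $\eta_j$, which is therefore central. Thus the representation of $\pi_1(N)$ descends to $\pi_1(Y)\to\PSL_2$, and Lemma~\ref{lem:Y}(2) gives $p\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $P$ be a non-empty finite set of primes, and apply Lemma~\ref{lem:sum} to the manifolds $M_q$ with $q\in P$. By Proposition~\ref{prop:loss}, the exceptional primes of the result are exactly those in $P$. The detection set of the slope $\sigma(\alpha,\ldots,\alpha)$ is the complement of $P$. For $P=\emptyset$, use the trefoil exterior and its longitude, together with Theorem~\ref{thm:small}. This proves (1) and realises the complements in (2).

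Proposition~\ref{prop:gain} realises the finite sets. No other sets occur, by the comparison theorem of~\cite{GT}. To realise several sets at once, take manifolds $M_i$ with slopes $\alpha_i$ realising them and apply Lemma~\ref{lem:sum}. The tuple with $\alpha_i$ in position $i$ and rational longitudes elsewhere gives a slope with the same detection set as $\alpha_i$.
\end{proof}

\section{Extended example: pretzel knots}\label{sec:pretzel}

We now prove Theorem~\ref{thm:pretzel}. The knot $P(3,\ldots,3)$ is prime, alternating and not a torus knot, so it is hyperbolic~\cite{Menasco}.

Let $a_j$ and $b_j$ be the meridians of the top and bottom arcs joining columns $j-1$ and $j$, with indices modulo $n$. Put $c_j=a_ja_{j+1}^{-1}$. The Wirtinger relations in column $j$ reduce to
\begin{equation}\label{eq:wirt}
b_{j+1}=c_ja_jc_j^{-1},\qquad a_{j+1}=c_j^{-2}b_jc_j^2.
\end{equation}
They imply that $\gamma=b_ja_j$ is independent of $j$. Following the knot through $a_0,b_1,a_2,\ldots$ gives the longitude commuting with $a_0$:
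\begin{equation}\label{eq:long}
\Lon=(c_{2n-1}^{-2}c_{2n-2})\cdots(c_3^{-2}c_2)(c_1^{-2}c_0).
\end{equation}

\subsection{Characteristic different from 2}

We use trace-free representations, which are classified over $\C$ in~\cite{Chen}. If $a_j^2=-E$ and $c_j^3=E$ for all $j$, then $b_j=a_j$ solves \eqref{eq:wirt}, and $\Lon=(c_{n-1}\cdots c_0)^2$.

Identify the $2\times2$ matrices over $\F_p$ with the quaternions on $\mathbf i,\mathbf j,\mathbf k$. For $s^2+t^2=s'^2+t'^2=1$ and $2tt'=-1$, put
\[
a_0=t\mathbf k+s\mathbf i,\quad a_1=t'\mathbf k+s'\mathbf j,\quad
a_2=t\mathbf k-s\mathbf i,\quad a_3=t'\mathbf k-s'\mathbf j,
\]
and put $a_j=a_0$ for $4\le j<n$. Each $c_j$ has trace $-1$ or equals $E$, so this is a representation. Conjugation by $\mathbf k$ exchanges $a_0$ with $a_2$, and $a_1$ with $a_3$. Hence $\Lon=(\mathbf kc_1c_0)^4$. Multiplying out gives $\tr(\mathbf kc_1c_0)=-4ss'$, whose square
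\[
16(1-t^2)\Big(1-\frac1{4t^2}\Big)
\]
is not constant. The meridian has trace zero throughout, so it is strongly detected.

\subsection{Characteristic 2}

Suppose that a representation over an algebraically closed valued field of characteristic 2 has $a_0$ bounded and $\Lon$ unbounded. By Lemma~\ref{lem:detect}, it suffices to derive a contradiction.

The representation is irreducible, since $\Lon$ lies in the commutator subgroup. As $a_0\ne E$ commutes with $\Lon$, it has distinct eigenvalues $m^{\pm1}$. Put $\tau=m+m^{-1}\ne0$.

\textbf{Case 1: $\gamma=E$.} Then $b_j=a_j^{-1}$, and \eqref{eq:wirt} shows that $c_j^3$ commutes with $a_j$ and $a_{j+1}$. So either $c_j^3=E$, or $a_j$ and $a_{j+1}$ commute. In both cases $c_j$ is bounded. Writing $c_j^{-2}=c_jc_j^{-3}$ in \eqref{eq:long} expresses $\Lon$ as the product of $(c_{n-1}\cdots c_0)^2$ and bounded matrices commuting with $a_0$. Since $n$ is odd, $c_{n-1}\cdots c_0$ conjugates $a_0$ to $a_0^{-1}$, so its square is $E$. Thus $\Lon$ is bounded, a contradiction.

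\textbf{Case 2: $\gamma\ne E$ is unipotent.} The equation $\tr(\gamma a_j^{-1})=\tr b_j=\tr(a_j^{-1})$ says that $a_j$ preserves the eigenline of $\gamma$. So the representation is reducible, a contradiction.

In the remaining cases, we may take $\gamma=\diag(g,g^{-1})$ with $g\ne1$. The same trace equation gives
\[
a_j=\begin{pmatrix}gd&x_j\\y_j&d\end{pmatrix},\qquad x_jy_j=\Pi,
\qquad\text{where}\quad d=\frac{\tau}{g+1},\quad\delta=gd^2,\quad\Pi=\delta+1.
\]
Also $b_j=Ga_jG^{-1}$, where $G=\diag(g,1)$. We drop the index $j$ and use a prime for $j+1$. Then
\[
c=\begin{pmatrix}\delta+xy'&gd(x+x')\\d(y+y')&\delta+x'y\end{pmatrix},
\]
and the off-diagonal entries of the relation $ca=b'c$ are
\begin{equation}\label{eq:entries}
\delta(gx+x')=x^2y'+gx'^2y,\qquad\delta(y+gy')=gx'y^2+xy'^2.
\end{equation}

\textbf{Case 3: $\Pi=0$.} Each $a_j$ is triangular, so $g$ and $d$ are units of the valuation ring. If $x\ne0$, then \eqref{eq:entries} gives $(x',y')=(gx,0)$ or $(0,g/x)$. If $y\ne0$, it gives $(x',y')=(0,y/g)$ or $(1/(gy),0)$. Conjugate diagonally so that one non-zero off-diagonal entry is a unit. Then all entries of all the $a_j$ lie in the valuation ring, so $\Lon$ is bounded, a contradiction.

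\textbf{Case 4: $\Pi\ne0$.} The ratios $r_j=x_{j+1}/x_j$ have product $1$. By \eqref{eq:entries}, each is a root of
\begin{equation}\label{eq:cubic}
g\Pi r^3+\delta r^2+g\delta r+\Pi=0.
\end{equation}
If $v(g)\ne0$, then $v(\delta)\ge|v(g)|$ and $\Pi$ is a unit. All roots then have valuation $-v(g)/3$, which is impossible. So $g$ is a unit.

Put $\epsilon=m+gd$ and $\epsilon^*=m^{-1}+gd$, so that $\epsilon+\epsilon^*=\tau$ and $\epsilon\epsilon^*=\Pi$. The vector $w_j=(x_j,\epsilon)^\intercal$ is an $m$--eigenvector of $a_j$. By \eqref{eq:wirt}, we have $c_jw_j=\sigma_jGw_{j+1}$ for some scalar $\sigma_j$. The relations also give
\[
c^{-2}=a'^2\gamma^{-1}bb'^{-1}=a'^2\gamma^{-1}GcG^{-1}.
\]
Since $G^2=g\gamma$, it follows that $c_j^{-2}Gw_j=gm^2\sigma_jw_{j+1}$. By \eqref{eq:long}, $\Lon$ has the eigenvalue
\begin{equation}\label{eq:l}
l=(gm^2)^n\prod_{j=0}^{n-1}\sigma_j^2.
\end{equation}
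We claim that $v(\sigma_j)=\theta\,v(r_j)$ for a constant $\theta$ independent of $j$.

The two coordinates of $cw=\sigma Gw'$ give
\begin{equation}\label{eq:sigma}
\sigma=\frac{\delta+\Pi/r}{gr}+d\Big(1+\frac1r\Big)\epsilon
=\delta+\Pi r+d\Big(1+\frac1r\Big)\epsilon^*.
\end{equation}
Define $\sigma^*$ using $m^{-1}$ in place of $m$, which exchanges $\epsilon$ and $\epsilon^*$. Taking determinants gives $\sigma\sigma^*=1/(gr)$, and \eqref{eq:sigma} gives $\sigma+\sigma^*=\tau d(r+1)/r$.

Suppose $r$ is a unit. We check that $v(d(r+1))\ge0$. This follows from the definition of $d$ if $v(r+1)\ge v(g+1)$. Otherwise $v(gr+1)=v(r+1)\le v(gr^3+1)$, and it follows from \eqref{eq:cubic} in the form
\[
gd^2(r+1)^2(gr+1)=gr^3+1.
\]
So $\sigma$ and $\sigma^*$ have integral sum and unit product, and $v(\sigma)=0$.

Suppose $r$ is not a unit. The Newton polygon of \eqref{eq:cubic} shows that $L=v(\Pi)>0$ and $v(r)=\pm L$. Then $\delta$ and $d$ are units, and $v(\epsilon),v(\epsilon^*)$ are non-negative with sum $L$.
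\begin{itemize}
\item If $v(r)=L$, the second expression in \eqref{eq:sigma} gives $v(\sigma)\ge-v(\epsilon)$ and $v(\sigma^*)\ge-v(\epsilon^*)$.
\item If $v(r)=-L$, the first expression gives $v(\sigma)\ge v(\epsilon)$ and $v(\sigma^*)\ge v(\epsilon^*)$.
\end{itemize}
Since $v(\sigma\sigma^*)=-v(r)$, all these inequalities are equalities. This proves the claim, with $\theta=-v(\epsilon)/L$ if some $r_j$ is not a unit, and with any $\theta$ otherwise.

Now \eqref{eq:l} gives $v(l)=2\theta\sum v(r_j)=0$. So $\Lon$ is bounded, and this contradiction proves Theorem~\ref{thm:pretzel}.\qed

\medskip
The examples at odd primes in Section~\ref{sec:graph} all contain essential tori.

\begin{question}
Can an odd prime be exceptional for a hyperbolic knot manifold, or for a knot in $S^3$?
\end{question}

\end{document}
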